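# Iterations of quasiregular maps: does Makienko's conjecture survive a small perturbation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Makienko's conjecture says that a Fatou component of a rational map whose boundary is the whole Julia set is completely invariant for the second iterate. We prove that this fails for quasiregular maps of every degree $d\ge2$ with dilatation arbitrarily close to 1, and even for maps arbitrarily $C^1$-close to a rational one.*

*We also answer a question of Eremenko by a holomorphic example. A rational map with a completely invariant parabolic basin, for instance $z^2+1/4$, maps some simply connected domain conformally onto itself and is $d$-to-1 on its boundary.*

*For rational maps the conjecture itself remains open.*

## Introduction.

Let $f$ be a branched covering of the Riemann sphere $\hat{\mathbb C}$ of degree $d\ge2$. A set $X$ is *completely invariant* if $f^{-1}(X)=X$. Makienko's conjecture, in the form given in [E], says that if $f$ is rational and a component $D$ of the complement of the Julia set satisfies $\partial D=J(f)$, then $f^{-2}(D)=D$.

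An invariant counterexample would be $m$-to-1 on $D$ and $d$-to-1 on $\partial D$, with $m<d$. Eremenko [E] asked whether this is possible at all, even for continuous $f$ with $m=1$, $d=2$. In Section 1 we show that it happens for rational maps.

**Theorem A.** *Let $R$ be a rational map of degree $d\ge2$ with a completely invariant parabolic Fatou component $F$. There is a simply connected domain $D\subset F$ such that $R:D\to D$ is a conformal automorphism and $R^{-1}(\partial D)=\partial D$. Every component of every $R^{-n}(D)$ has boundary $\partial D$.*

Here $D$ is not a Fatou component. An almost conformal change makes it one.

**Corollary B.** *For every $K>1$ there is a $K$-quasiregular map $f$, equal to $R$ outside $R^{-1}(D)$, such that $D$ is the immediate basin of an attracting fixed point, $f:D\to D$ is a homeomorphism, and the iterates of $f$ fail to be equicontinuous exactly on $\partial D$.*

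Quasiregular maps whose degree exceeds their dilatation have a Fatou–Julia theory, due to Sun and Yang [SY] and Bergweiler [B]. It does not use equicontinuity. A point belongs to $J(f)$ if the iterates of each of its neighbourhoods cover the sphere up to at most two points [SY], or up to a set of capacity zero [B]. Our main result, proved in Section 2, disproves the conjecture in this theory, with either definition.

**Theorem C.** *Let $R$ be a rational map of degree $d\ge2$ with a fixed point $p$, $R'(p)=1$, such that all critical values lie in one immediate basin of $p$. There are $C^1$-diffeomorphisms $H$ of $\hat{\mathbb C}$, arbitrarily $C^1$-close to the identity and equal to it outside an arbitrarily small neighbourhood of $p$, for which $f=H\circ R$ has the following properties.*

*(a) $J(f)$ is a continuum, and every open set meeting it is mapped onto $\hat{\mathbb C}$ by an iterate of $f$.*

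*(b) Some component $Q$ of $\hat{\mathbb C}\setminus J(f)$ is mapped homeomorphically onto itself, and $\partial Q=J(f)$. The same boundary is shared by all components of all $f^{-n}(Q)$.*

*(c) No component of $\hat{\mathbb C}\setminus J(f)$ is completely invariant for any iterate of $f$.*

Such $R$ exist in every degree. Take $R(w)=w+a+\sum_{j=1}^{d-1}(w-j)^{-1}$ with $a>0$ large. Its critical values lie in the half-plane $\operatorname{Re}w>d$, where the real part grows by at least $a$ at each step.

For rational maps the conjecture was proved by Morosawa [Mo] in the hyperbolic case, and by Qiao [Q] for disconnected and for locally connected Julia sets. By [CMMR] the Julia set of a counterexample is an indecomposable continuum.

The closest earlier work I know is by Iglesias, Portela, Rovella and Xavier [IPRX]. They built smooth branched coverings of degree 2 with a completely invariant continuum and infinitely many Wada lakes, so the purely topological phenomenon should be credited to them. As far as I know, their examples are of Plykin type, and no example was known that is holomorphic or close to holomorphic.

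The method comes from Przytycki [P]. He rearranges the critical values in a basin by composing the map with an isotopy that drags a point along a curve. We apply such isotopies in the quotient cylinder of the basin, keeping the critical values still and dragging an invariant half-plane around them. The maps $R$ in Theorem C are those of his Theorem C.

Growing domains by successive canals is the classical Wada construction. Rempe-Gillen and Sixsmith [RS] led such canals around critical values for a non-dynamical problem. The bumps in Section 2 are the usual tool of $C^1$ closing lemmas.

## Section 1. Dragging a cap along a curve. Proofs of Theorem A and Corollary B.

Let $g$ be a branched covering of $\hat{\mathbb C}$. We call a domain $F$ with $g^{-1}(F)=F$ a *parabolic basin* if it contains an open set $P$ such that:

- $g(P)\subset P$, and every orbit in $F$ enters $P$;
- there is a homeomorphism $\varphi:P\to\{\operatorname{Re}w>\rho\}$ with $\varphi\circ g=\varphi+1$.

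The domain $F$ in Theorem A is one, with $\varphi$ the Fatou coordinate [Mi, §10].

Extend $\varphi$ to $F$ by $\varphi(z)=\varphi(g^n(z))-n$. Let $\pi:\mathbb C\to\Sigma=\mathbb C/\mathbb Z$ be the projection and put $\Phi=\pi\circ\varphi$. Then $\Phi\circ g=\Phi$. Let $V\subset\Sigma$ be the finite set of $\Phi$-images of the critical values lying in $F$.

A *cap* is a closed subset of $\Sigma$, disjoint from $V$, consisting of a smooth essential Jordan curve and everything below it. A *slit* is a smooth, properly embedded ray in $\Sigma\setminus V$ which eventually goes vertically up.

**Observations.**

1. The restriction of $\varphi$ to $F\setminus\Phi^{-1}(V)$ is a connected covering of $\mathbb C\setminus\pi^{-1}(V)$. Hence $\Phi$ gives a connected covering of $\Sigma\setminus V$.

2. If $E$ is a cap or a slit, then $\Phi^{-1}(\Sigma\setminus(E\cup V))$ and $\Phi^{-1}(\Sigma\setminus E)$ are connected.

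To see 1, take a disc $\Delta\subset\mathbb C\setminus\pi^{-1}(V)$. For large $n$ the disc $\Delta_n=(\varphi|_P)^{-1}(\Delta+n)$ contains no critical value of $g^n$. So $g^{-n}(\Delta_n)$ consists of discs which $\varphi$ maps homeomorphically onto $\Delta$. Each of them is also a component of $g^{-n-1}(\Delta_{n+1})$, and together they exhaust $\varphi^{-1}(\Delta)$. The set $\Phi^{-1}(V)$ is closed and discrete in $F$, so it does not disconnect $F$.

To see 2, note that every loop in $\Sigma\setminus V$ can be pushed off $E$, across the boundary of the cap or over the initial point of the slit. Thus the connected set $\Sigma\setminus(E\cup V)$ carries the whole fundamental group of $\Sigma\setminus V$, and the covering stays connected over it. The first set in 2 is dense in the second.

**Main Lemma.** *Let $U$ be a cap and let $x,y\in F$ satisfy $\Phi(y)\in U$ and $\Phi(x)\notin U\cup V$. Then there is a cap $U'$ with $U\subset\operatorname{int}U'$ such that $y$ and $x$ are joined by a path in $\Phi^{-1}(\operatorname{int}U')$.*

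**Proof.** Take a cap $U^+$ with $U\subset\operatorname{int}U^+$. By lifting a path, join $y$ in $\Phi^{-1}(\operatorname{int}U^+)$ to a point $x_0$ with $\Phi(x_0)\notin U$. Call this path $\alpha$.

By Observation 2 there is a path $\eta$ from $x_0$ to $x$ lying over $\Sigma\setminus(U\cup V)$. We may assume that $\Phi\circ\eta$ is smooth. It need not be simple.

Choose a smooth isotopy $k_t$ of $\Sigma$, with compact support in $\Sigma\setminus(U\cup V)$, such that $k_0=\mathrm{id}$ and $k_t(\Phi(x_0))=\Phi(\eta(t))$. By Observation 1 it lifts to an isotopy $\tilde k_t$ of $F\setminus\Phi^{-1}(V)$ starting at the identity. Then $\tilde k_1(y)=y$ and $\tilde k_1(x_0)=x$. The cap $U'=k_1(U^+)$ and the path $\tilde k_1(\alpha)$ have the required properties. ♣

From now on we fix a countable base of the topology of $\hat{\mathbb C}$, consisting of round discs. We call them *basic*.

**Proof of Theorem A.** List the ordered pairs $(O_n,O_n')$ of basic discs so that each pair occurs infinitely often. Start with a cap $U_0=\{\operatorname{Im}w\le-c\}$ and define caps $U_n\subset\operatorname{int}U_{n+1}$ as follows.

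Suppose that $O_n'\subset\Phi^{-1}(U_n)$ and that $O_n$ meets $\Phi^{-1}(\Sigma\setminus U_n)$. Then the Main Lemma gives $U_{n+1}$ such that a path in $\Phi^{-1}(\operatorname{int}U_{n+1})$ joins $O'_n$ to $O_n$. In all other cases enlarge $U_n$ slightly.

Put
$$U=\bigcup_n U_n,\qquad A=\Phi^{-1}(U),\qquad X=\overline F\setminus A.$$
The set $A$ is open, and both $A$ and $X$ are completely invariant.

We claim that $\partial A'=X$ for every component $A'$ of $A$. Clearly $\partial A'\subset X$.

Conversely, let a basic disc $O$ meet $X$. Then $O$ meets $F\setminus A$. Indeed, if $O$ meets $\partial F=J(R)$, it contains an iterated preimage of a critical value in $F$, and this point lies over $V$. So $O$ meets $\Phi^{-1}(\Sigma\setminus U_n)$ for every $n$.

A basic disc $O'$ with closure in $A'$ lies in $\Phi^{-1}(U_n)$ for all large $n$. Hence at some step $O'$ is joined to $O$ inside $A$. Thus $A'$ meets $O$, which proves the claim.

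The domain $\pi^{-1}(U)$ is an increasing union of topological half-planes, so it is simply connected. By Observation 1, $\varphi$ maps each component of $A$ conformally onto it.

Let $D$ be the component of $A$ containing
$$(\varphi|_P)^{-1}\{\operatorname{Re}w>\rho,\ \operatorname{Im}w<-c\}.$$
This set is mapped into itself, so $R(D)\subset D$. The map $\varphi$ conjugates $R|_D$ to the translation of $\pi^{-1}(U)$ by 1, so $R|_D$ is an automorphism. Finally, the components of $R^{-n}(D)$ are components of $A$. ♣

Note also that every orbit in $A$ enters $D$. Indeed, any point of $\pi^{-1}(U)$ is joined there to the half-plane $\operatorname{Im}w<-c$ by a path, and a far translate of this path lies in $\varphi(P)$.

**Proof of Corollary B.** Use the hyperbolic metric of $D$ and fix a small $\varepsilon>0$. Since $\varphi(D)$ contains a lower half-plane, there is $o\in D$ with $\operatorname{dist}(o,R(o))\le\varepsilon\tanh1$. In geodesic polar coordinates at $o$ put
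$$k(t,\theta)=(t-\varepsilon\tanh t,\ \theta).$$
The singular values of $Dk$ are $1-\varepsilon\cosh^{-2}t$ and $\sinh(t-\varepsilon\tanh t)/\sinh t$. Both are smaller than 1, and both are $1-O(\varepsilon)$ uniformly in $t$.

The map $k$ moves points by hyperbolic distance at most $\varepsilon$, so it extends by the identity to a homeomorphism of $\hat{\mathbb C}$. Rickman's lemma [DH, Lemma 2] says that a homeomorphism which is quasiconformal on an open set, and agrees with a quasiconformal homeomorphism on its complement, is quasiconformal, with the dilatation of the latter map almost everywhere on the complement. So $f=k\circ R$ is $K$-quasiregular for small $\varepsilon$.

The map $f|_D$ sends the closed unit ball about $o$ into itself, so it has a fixed point $q$. Its derivative has norm less than 1 everywhere in $D$. Hence $f^n\to q$ locally uniformly on $D$, and therefore on $A$.

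Outside $\overline F$ the iterates of $f$ are those of $R$ on its Fatou set. Orbits in $X=\partial D$ stay in $X$, away from $q$, while every point of $X$ is a limit of points of $D$. So equicontinuity fails exactly on $X$. ♣

## Section 2. Sending orbits back. Proof of Theorem C.

In Corollary B many points of $\partial D$ have neighbourhoods whose iterates do not cover the sphere. To remove this defect we shall send orbits from the attracting side of $p$ back to the repelling side.

Each invariant immediate parabolic basin contains a critical value, so $p$ has only one petal. After a Möbius change of coordinates, $p=\infty$ and $R(w)=w+1+O(1/w)$.

For a $C^1$ map $h:\mathbb C\to\mathbb C$ with $h(0)=0$ write $\|h\|=\sup\|Dh-I\|$. If $\|h\|<1/2$, then $h$ is a diffeomorphism and $|h(w)-w|\le\|h\|\,|w|$. Suppose in addition that $Dh\to I$ at infinity. Then a computation in the chart $1/w$ shows that $h$ extends to a $C^1$-diffeomorphism of $\hat{\mathbb C}$ at $C^1$-distance $O(\|h\|)$ from the identity.

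Fix a repelling periodic point $\beta$ of $R$. Fix an arbitrarily large $r_0$ such that the cycle of $\beta$ and the critical values lie in $\{|w|<r_0\}$. All diffeomorphisms below are the identity on this disc, so the critical values never change.

**Lemma 2.1.** *There is $\varepsilon>0$ such that, if $\|H\|\le\varepsilon$, every neighbourhood of $\beta$ is mapped onto $\hat{\mathbb C}$ by an iterate of $g=H\circ R$.*

**Proof.** Near the cycle of $\beta$ we have $g=R$. So there is a neighbourhood $W$ of $\beta$, independent of $H$, which is covered by some $g$-iterate of every neighbourhood of $\beta$.

Take a compact neighbourhood $W'\subset\operatorname{int}W$ of $\beta$. The map $R$ has no superattracting cycle, hence no exceptional point. So $R^N(W')=\hat{\mathbb C}$ for some $N$.

The map $R$ is uniformly open, and $H^{-1}$ is uniformly $O(\varepsilon)$-close to the identity. By induction on $j\le N$, for small $\varepsilon$ the set $g^j(W)$ contains a neighbourhood of $R^j(W')$ of definite size. Thus $g^N(W)=\hat{\mathbb C}$. ♣

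Fix such an $\varepsilon<1/2$, as small as desired. We call $g=H\circ R$ *admissible* if $H$ is smooth, $\|H\|<\varepsilon$, and for some $\rho=\rho(g)>0$ the following hold.

(i) $g(w)=w+1$ for $|w|\ge\rho$.

(ii) All critical values lie in the component of $F(g)=\bigcup_ng^{-n}\{\operatorname{Re}w>\rho\}$ which contains the half-plane $\operatorname{Re}w>\rho$.

(iii) Some point $b$ with $\operatorname{Re}b<-\rho$ is mapped to $\beta$ by an iterate of $g$.

The preimage of a domain containing all critical values is connected. Indeed, the domain contains a Jordan disc containing them all, and the preimage of this disc is the complement of $d$ disjoint closed discs. So the component in (ii) is completely invariant and equals $F(g)$. Thus $F(g)$ is a parabolic basin in the sense of Section 1, with $\varphi=\mathrm{id}$ on $\{\operatorname{Re}w>\rho\}$.

**Lemma 2.2.** *Admissible maps exist.*

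**Proof.** Let $R^{-1}$ be the local inverse fixing $\infty$. Take a smooth function $\chi_0$ equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. For large $s$ put
$$H_0(w)=w+\chi_0(|w|/s)\,\big(R^{-1}(w)+1-w\big).$$
Then $\|H_0\|=O(s^{-2})$, and $g=H_0\circ R$ satisfies (i). There is $\rho_1$, independent of large $s$, such that $|g(w)-w-1|\le1/4$ for $|w|\ge\rho_1$, and the same holds for $R$.

Join the critical values to $\{\operatorname{Re}w>\rho_1\}$ by a continuum in the immediate basin of $R$. Some $R$-iterate of this continuum lies in that half-plane, and the earlier iterates are unaffected if $s$ is large. This gives (ii).

The set $J(R)$ accumulates at $\infty$ in the direction of the negative axis, and iterated preimages of $\beta$ are dense in it. Take one with real part less than $-\rho_1-2$. Its orbit is unaffected for large $s$. By Brouwer's theorem, each $y$ with $\operatorname{Re}y<-\rho_1-2$ has a $g$-preimage within $1/4$ of $y-1$. Taking such preimages repeatedly gives (iii). ♣

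We shall use two kinds of perturbation.

**1. A bump.** Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to 1 near 0 and supported in $[0,1)$, with $|\chi'|\le2$. The map
$$w\mapsto w+e\,\chi(|w-c|/r)$$
is supported in the disc $B(c,r)$ and moves $c$ to $c+e$. Its norm is at most $\delta$ if $|e|\le\kappa:=\delta r/2$.

Let $r\le1/4$ and $\delta<1/2$. If $y_{j+1}=y_j+1+e_j$ with $|e_j|\le\kappa$, then the discs $B(y_j+1,r)$ are disjoint. So bumps on these discs turn the sequence $(y_j)$ into an orbit of the perturbed translation.

**2. A turn.** Let $v$ be a smooth vector field on $\mathbb C$, equal to 1 outside a compact set $S$. Let $\psi_N$ be the time-one map of the field $v(w/N)$. The diffeomorphism $w\mapsto\psi_N(w-1)$ is supported within distance 1 of $NS$, and its derivative is $I+O(1/N)$. Applying it after the translation by 1 gives $\psi_N$.

**Lemma 2.3.** *Let $g$ be admissible, let $U$ be a cap, and let $x\in F(g)$ satisfy $\Phi(x)\notin U\cup V$. For all $\delta>0$ and $r_1>r_0$ there is a smooth diffeomorphism $h$ with $\|h\|\le\delta$ such that:*

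*1) the support of $h$ is compact, lies in $\{|w|>r_1\}$, and misses $\pi^{-1}(U)\cap\{\operatorname{Re}w\ge0\}$;*

*2) $h\circ g$ is admissible and has the same set $V$;*

*3) an iterate of $h\circ g$ maps $x$ to $\beta$.*

**Proof.** Decrease $\delta$ so that $\delta<1/2$ and the bound $\|H\|<\varepsilon$ will be preserved.

*What must stay unchanged.* Take a slit $\sigma$ starting at $\Phi(x)$ and disjoint from $U$. By Observation 2 there is a continuum $\Gamma\subset F(g)\setminus\Phi^{-1}(\sigma)$ containing all critical values and a point $w_1$ with $\operatorname{Re}w_1>\rho$. We choose $w_1$ so low that the horizontal ray to its right lies in $\pi^{-1}(U)$.

Let $b$ be as in (iii). Some point off the cycle of $\beta$ is mapped into this cycle, and by Lemma 2.1 its iterated preimages accumulate at $\beta$. Since $g$ is open, there is $b'\ne b$, arbitrarily close to $b$, which is also eventually mapped to $\beta$. Take a smooth ray $\sigma'$ in $\Sigma$ from $\pi(b')$ which avoids $\pi(b)$ and eventually goes vertically up.

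Fix $r\le1/4$ smaller than both $\operatorname{dist}(\sigma,U\cup\Phi(\Gamma))$ and $\operatorname{dist}(\sigma',\pi(b))$. Put $\kappa=\delta r/2$.

Increase $r_1$ so that $r_1>\rho$ and the disc $|w|<r_1$ contains the orbits of $b$ and $b'$. We require it also to contain the iterates of $\Gamma\cup\{x\}$ up to a time when they all lie in $\{\operatorname{Re}w>\rho\}$.

We now build a route for $x$ in three parts. It depends on a large integer $N$, and the terms $O(1)$ are bounded independently of $N$.

*The ascent.* Let $y_0$ be a point of the orbit of $x$ with $\operatorname{Re}y_0>r_1+1$. Choose $y_{j+1}=y_j+1+e_j$ with $|e_j|\le\kappa$ so that $\pi(y_j)$ travels along $\sigma$, with $e_j=i\kappa$ on its vertical end. Stop at
$$y_N=N(1+i\kappa)+O(1).$$
The corresponding bumps lie within $O(1)$ of $NL$, where $L=[0,1+i\kappa]$. They miss $\pi^{-1}(U\cup\Phi(\Gamma))$.

*The turn.* Let $L'=[-1+i\kappa/4,\,-3/4]$. Choose a smooth embedded arc $\gamma:[0,\tau]\to\{\operatorname{Im}w>0\}$ from $1+i\kappa$ to $-1+i\kappa/4$. We require that it meets $L\cup L'$ only at its ends and that $\gamma'=1$ near both ends.

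Extend $\gamma'$ to a smooth field $v$ which equals 1 outside a compact set $S\subset\{\operatorname{Im}w>0\}\setminus(L\cup L')$. By Gronwall's inequality, applied after rescaling by $N$, the trajectory of $v(w/N)$ from $y_N$ stays within $O(1)$ of $N\gamma(t/N)$. So after $\lfloor\tau N\rfloor$ iterations of $\psi_N$ we reach a point
$$z=N(-1+i\kappa/4)+O(1).$$

*The descent.* Continue from $z$ with steps $1+e$, $|e|\le\kappa$. In boundedly many steps bring the projection horizontally to the vertical end of $\sigma'$. Then follow $\sigma'$ down to $\pi(b')$, with $e=-i\kappa$ on the vertical end. This takes $N/4+O(1)$ steps and ends at a point $b'-m$ with $m\in\mathbb N$ and real part $-3N/4+O(1)$. The corresponding bumps lie within $O(1)$ of $NL'$ and miss $b+\mathbb Z$.

For large $N$ all the bumps and the turn have disjoint supports and norms at most $\delta$. Let $h$ be their composition. The turn is supported at heights of order $N$, and the descent lies in the left half-plane. So 1) holds.

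The orbit of $x$ under $h\circ g$ follows the route. Indeed, it reaches $y_0$ unchanged. During the turn it meets no bump: at first it moves to the right away from the last ascending bump, at the end it approaches the first descending bump from the left, and in between its distance from all bumps is of order $N$. From $b'-m$ it moves to $b'$ and on to $\beta$ without meeting the support of $h$. This proves 3).

Condition (i) holds for $h\circ g$ with a larger $\rho$. The orbits of $\Gamma$ and of the ray from $w_1$ are unchanged. This gives (ii) and shows that $V$ is unchanged. The orbits of the points $b-n$, $n\in\mathbb N$, are also unchanged, which gives (iii). ♣

**Proof of Theorem C.** We construct admissible maps $g_n$ and increasing caps $U_n$. Start with $g_0$ from Lemma 2.2 and $U_0=\{\operatorname{Im}w\le-c\}$. Write $\Phi_n$ for the map $\Phi$ of $g_n$, and put
$$G_n=\Phi_n^{-1}(\Sigma\setminus U_n),\qquad E_n=\pi^{-1}(\operatorname{int}U_n)\cap\{\operatorname{Re}w>\rho(g_n)\}.$$
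The open set $G_n$ contains all critical values and is completely invariant for $g_n$. It is connected by Observation 2.

There are countably many *tasks*, of two kinds, indexed by basic discs.

- Task $(O)$ is available at stage $n$ if $O$ meets $G_n$. To perform it, apply Lemma 2.3 to a point $x\in O\cap G_n$ with $\Phi_n(x)\notin V$. Put $g_{n+1}=h\circ g_n$ and $U_{n+1}=U_n$. Record the orbit of $x$ under $g_{n+1}$.

- Task $(O,O')$ is available if $O$ meets $G_n$ and $O'\subset\Phi_n^{-1}(U_n)$. To perform it, put $g_{n+1}=g_n$ and use the Main Lemma to get $U_{n+1}$ and a path from $O'$ to $O$ in $\Phi_n^{-1}(\operatorname{int}U_{n+1})$. Record this path and its iterates up to a time when the image lies in $E_{n+1}$.

Enumerate the tasks. At each stage perform the first available task not yet performed. A task which is available at infinitely many stages is then eventually performed.

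All recorded sets are compact in $\mathbb C$. When using Lemma 2.3 at stage $n$, take $\delta\le2^{-n}$ and take $r_1\ge n$ so large that $\{|w|<r_1\}$ contains all earlier recorded sets and the supports of all earlier maps $h$.

Write $g_n=H_n\circ R$. The supports of the maps $h$ are disjoint and tend to $\infty$, and their norms tend to 0. So $H_n$ and $H_n^{-1}$ converge uniformly on $\hat{\mathbb C}$ to $H$ and $H^{-1}$, where $\|H\|\le\varepsilon$ and $DH\to I$ at infinity. Thus $H$ is a $C^1$-diffeomorphism of the required kind. Put $f=H\circ R$.

The map $f$ preserves all recorded orbits. By 1) of Lemma 2.3 it is the translation by 1 on every $E_n$.

Let $X$ be a Hausdorff limit of a subsequence of the continua $\overline{G_n}$. It is a continuum containing all critical values, so it is not a point. Taking preimages under the open map $R$ is continuous in the Hausdorff metric, so $g_n^{-1}(\overline{G_n})=\overline{G_n}$ gives $f^{-1}(X)=X$. A basic disc which meets $X$ meets infinitely many $G_n$.

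*Proof of (a).* If a basic disc $O$ meets $X$, then task $(O)$ has been performed. So an iterate of $O$ is a neighbourhood of $\beta$, and by Lemma 2.1 a further iterate is $\hat{\mathbb C}$. On the other hand, all iterates of $\hat{\mathbb C}\setminus X$ omit the continuum $X$, which has positive capacity. Hence $J(f)=X$ with either definition.

In particular, no point whose $f$-orbit enters some $E_n$ belongs to $X$, since a neighbourhood of it eventually stays in $E_n$. So all recorded paths miss $X$.

*Proof of (c).* Since $X$ is a continuum containing the critical values, each component of its complement is simply connected and contains no critical value of any iterate. Its preimage under $f^k$ therefore consists of $d^k$ components, each mapped onto it homeomorphically.

*Proof of (b).* Take $w_0\in E_0$, and let $Q$ be the component of $\hat{\mathbb C}\setminus X$ containing $E_0$. Since $f(E_0)\subset E_0$, the map $f:Q\to Q$ is a homeomorphism.

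Let $Q'$ be a component of $f^{-k}(Q)$, and take $u\in Q'$ with $f^k(u)=w_0$. The orbit of $u$ avoids the fixed point $\infty$. Hence for a small basic disc $O'\subset Q'$ containing $u$ we have $g_n^k=f^k$ on $O'$ for all large $n$, and $f^k(O')\subset E_0$. Thus $O'\subset\Phi_n^{-1}(U_n)$ for all large $n$.

If a basic disc $O$ meets $X$, then task $(O,O')$ is available infinitely often, so it has been performed. The recorded path joins $O'$ to $O$ outside $X$, so $Q'$ meets $O$. Hence $X\subset\overline{Q'}$, and therefore $\partial Q'=X$. ♣

**Remark 2.4.** A map of the sphere whose iterates have uniformly bounded dilatation is quasiconformally conjugate to a rational map (Sullivan, Hinkkanen [H]). So Makienko's conjecture is equivalent to the same statement for uniformly quasiregular maps. Theorem C shows that uniformity cannot be replaced by any bound $K>1$ on the dilatation of $f$ alone.

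Our maps are not uniformly quasiregular. Otherwise $Q$ would correspond to a Siegel disc, whereas $f^n(w_0)\to\infty\in\partial Q$.

**Question 2.5.** I do not know whether the iterates in Theorem C can be made equicontinuous on all of $\hat{\mathbb C}\setminus J(f)$, as they are off $\partial D$ in Corollary B. Can they? Can $H$ be chosen $C^2$-close to the identity?
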